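\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\indic}{\mathbf 1}
\newcommand{\op}{o_{\prob}}
\newcommand{\Op}{O_{\prob}}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\title{Limit laws for distances in random graphs\\ with arbitrary infinite mean degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the graph distance, or hopcount, between two nodes in the configuration model with $N$ i.i.d.\ degrees. For degrees with a regularly varying tail and power law exponent $\tau\in(1,2)$, van der Hofstad, Hooghiemstra and Znamenski proved that the hopcount has a limit law on $\{2,3\}$. We drop all assumptions on the tail and determine the complete set of limit laws. It consists of all laws on $\{2,3\}$, all laws on $\{3,4\}$, an explicit two-parameter family on $\{4,5,6\}$, the laws of $2k+\mathrm{Bin}(2,a)$ with $k\ge3$, and the point mass at infinity.

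We also show that the hopcount lies in $\{2,3\}$ with high probability if and only if $\expec[D\wedge\sqrt x]=o(\expec[D\wedge x])$, where $D$ is a degree. Finally, an infinite mean does not force distances to stay bounded, even along a subsequence. It does force them to be at most $(2+o(1))\alpha(N)$ along a subsequence, where $\alpha$ is an inverse Ackermann function, and this bound is sharp.
\end{abstract}

\noindent\textit{AMS Subject classifications: Primary 05C80, Secondary 60G70, 60F05.}

\section{Introduction}
Many large networks have short distances and highly variable degrees; see \cite{New} for examples. The configuration model is the standard setting in which to ask how the second feature produces the first. With i.i.d.\ degrees following a power law with exponent $\tau$, typical distances are of order $\log N$ for $\tau>3$ \cite{HHV}, of order $\log\log N$ for $\tau\in(2,3)$ \cite{RN,HHZ07}, and equal to $2$ or $3$ for $\tau\in(1,2)$ \cite{HHZ04}. In the last regime the mean degree is infinite, and the distance converges in distribution without any centering.

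This paper asks which limits can occur when the degree distribution is arbitrary, and answers that question completely. The laws found in \cite{HHZ04} turn out to be the first level of an infinite hierarchy, indexed by the growth of the truncated mean of the degrees.

We define the model in Section \ref{s-model} and state the results in Section \ref{s-res}. Section \ref{s-heur} explains them informally, and Section \ref{s-rel} compares them with earlier work.

\subsection{The model}\label{s-model}
Let $D,D_1,\dots,D_N$ be i.i.d.\ with values in $\{1,2,\dots\}$ and distribution function $F$, and put $f_j=\prob(D=j)$. Node $i$ receives $D_i$ stubs, and a uniform perfect matching of the $L=L_N=D_1+\dots+D_N$ stubs forms the edges. If $L$ is odd, node $N$ receives one more stub. As $D_N$ is tight, this affects none of our estimates, and we suppress it. The hopcount $H_N$ is the graph distance between nodes $1$ and $2$, and equals $\infty$ if they are not connected.

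No regularity of $F$ is assumed. We write $\bar F=1-F$ and
\[
G(s)=\expec[s^D],\qquad \ell(x)=\expec[D\wedge x]=\int_0^x\bar F(y)\,dy,\qquad \lambda(x)=\log\ell(x).
\]
The function $\ell$ is continuous and concave, $1\le \ell(x)\le x$ for $x\ge1$, and $\ell(x)/x\to0$. The right derivative of $\lambda$ is $\lambda'=\bar F/\ell$.

We abbreviate `with probability tending to one' to whp. A law $Q$ on $\{1,2,\dots\}\cup\{\infty\}$ is the \emph{limit law} of $H_N$ if $\prob(H_N=h)\to Q(h)$ for all finite $h$, as $N\to\infty$ through all integers. The point mass at $h$ is denoted by $\delta_h$.

\subsection{Main results}\label{s-res}
Our main result lists the limit laws.

\begin{theorem}\label{t-class}
A law $Q$ is the limit law of $H_N$ for some degree distribution $F$ if and only if it is one of the following:
\begin{enumerate}
\item[{\rm(i)}] any law on $\{2,3\}$;
\item[{\rm(ii)}] any law on $\{3,4\}$;
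\item[{\rm(iii)}] a law on $\{4,5,6\}$ with $0<Q(4)<1$ and
\[
\big(1-Q(4)\big)\big(1-\sqrt{Q(4)}\big)^2<Q(6)<\big(1-\sqrt{Q(4)}\big)^2;
\]
\item[{\rm(iv)}] the law of $2k+\mathrm{Bin}(2,a)$, with an integer $k\ge3$ and $a\in[0,1]$;
\item[{\rm(v)}] $\delta_\infty$.
\end{enumerate}
Each of these laws is attained by some $F$ with infinite mean.
\end{theorem}

Thus a limit law never charges more than three values. The finite constants to which $H_N$ can converge in probability are exactly $2,3,4,6,8,10,\dots$.

The next theorem replaces the regular variation assumed in \cite[Theorem 1.1]{HHZ04} by the exact condition under which the hopcount is $2$ or $3$.

\begin{theorem}\label{t-23}
We have $\prob(H_N\in\{2,3\})\to1$ if and only if
\begin{equation}\label{e-crit}
\lim_{x\to\infty}\ell(\sqrt x)/\ell(x)=0.
\end{equation}
If \eqref{e-crit} fails, then $\liminf_N\prob(H_N=2)=0$.
\end{theorem}

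To say which of the other laws belongs to a given $F$, we need a scale of slowly growing functions. Put $\sigma_k(x)=x-1$ for $x\in[0,1]$ and $k\geq1$, and define
\begin{equation}\label{e-sigma}
\sigma_1(x)=\log x,\qquad \sigma_{k+1}(x)=1+\sigma_{k+1}(\sigma_k(x)),\qquad x\ge1 .
\end{equation}
So $\sigma_{k+1}(x)$ counts how often $\sigma_k$ must be applied to bring $x$ down to $1$, and $\sigma_2,\sigma_3,\dots$ are smooth versions of $\log^*,\log^{**},\dots$.

Let $W_1,W_2$ be independent with distribution function $G$ on $[0,1]$. For $k\ge2$ and $c\in[0,\infty]$, put
\begin{equation}\label{e-IJ}
I_i=\indic\{W_i\le e^{-c}\},\qquad
J_i=\begin{cases}\indic\{W_i\le e^{-2c}\},&k=2,\\ I_i,&k\ge3,\end{cases}
\end{equation}
and let $Q_{k,c}$ be the law of $2k+\max\{I_1+J_2,\,I_2+J_1\}$. Write $a=G(e^{-c})$ and $s=G(e^{-2c})$. For $k\ge3$, $Q_{k,c}$ is the law of $2k+\mathrm{Bin}(2,a)$. For $k=2$ it lives on $\{4,5,6\}$, with
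\begin{equation}\label{e-Q2}
Q_{2,c}(4)=(1-a)^2,\qquad Q_{2,c}(6)=a^2-(a-s)^2 .
\end{equation}
Note that $Q_{k,0}=\delta_{2k+2}$ and $Q_{k,\infty}=\delta_{2k}$.

\begin{theorem}\label{t-id}
\begin{enumerate}
\item[{\rm(i)}] Suppose that $H_N$ has a limit law $Q$. Then
\[
c_k=\lim_{x\to\infty}\lambda(x)/\sigma_k(x)\in[0,\infty]
\]
exists for every $k\ge2$. If $c_2=\infty$, then $Q$ lives on $\{2,3\}$ or on $\{3,4\}$. If all $c_k$ vanish, then $Q=\delta_\infty$. In all other cases $Q=Q_{k,c_k}$, where $k$ is the least index with $c_k>0$.
\item[{\rm(ii)}] Conversely, let $k\ge2$ and suppose that $\lambda'(x)/\sigma_k'(x)\to c$. If $0<c<\infty$, then $H_N$ has limit law $Q_{k,c}$. If $c=0$, then $H_N\ge2k+2$ whp. If $c=\infty$, then $H_N\le2k$ whp.
\end{enumerate}
\end{theorem}

The inverses $A_k$ of the $\sigma_k$ obey Ackermann's recursion $A_{k+1}(n+1)=A_k(A_{k+1}(n))$. Hence
\[
\alpha(x)=\min\{k\ge1:\sigma_k(x)\le2\}
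\]
is a version of the inverse Ackermann function. It measures what an infinite mean alone implies for distances.

\begin{theorem}\label{t-ack}
\begin{enumerate}
\item[{\rm(i)}] If $\expec[D]=\infty$, then $H_N\le2\alpha(N)+C\log\alpha(N)$ whp along some subsequence. Here $C$ is an absolute constant.
\item[{\rm(ii)}] There is an $F$ with $\expec[D]=\infty$ such that, for every sequence $\omega_N\to\infty$, we have $H_N\ge2\alpha(N)-\omega_N$ whp along the full sequence.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} A subsequence is needed in (i). If $F$ has very long gaps in its support, then for many $N$ the sample only sees degrees that are tiny compared with $N$.

\subsection{Heuristics}\label{s-heur}
This section only serves as motivation. Suppose that $\ell$ varies slowly and $N\ell(x)=x$. Then $L\approx x$, and the fraction of stubs on nodes of degree above $y$ is about $1-\ell(y)/\ell(x)$. When this fraction is small, it is about $\lambda(x)-\lambda(y)$. A node of degree $z$ therefore has a neighbor of degree above $y$ once $z(\lambda(x)-\lambda(y))$ is large.

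Take $\lambda=c\sigma_k$. The largest node holds a fraction roughly $1/\log x$ of the stubs, so nodes of degree well above $\sigma_1(x)$ are adjacent to it. The stubs on nodes of degree above $\sigma_j(x)$ form a fraction roughly $1/\sigma_{j+1}(x)$, for $j\le k-2$. So a path to the largest node climbs through the degrees $\sigma_{k-1}(x),\dots,\sigma_1(x)$.

Only the first step is random in the limit. A stub fails to reach degree $\sigma_{k-1}(x)$ with probability $e^{-c}$, and all stubs of node $1$ fail with probability $G(e^{-c})$. Such a failure costs one extra step, which explains the binomial laws. For $k=2$ there is a shortcut. Degree $\log\log x$ does not suffice to reach the largest node, but it suffices to reach a node of degree above $L^{2/3}$, and all such nodes are adjacent. This is the role of the $J_i$.

Now let $F$ be arbitrary. At a point $x$ where $\lambda-c\sigma_k$ has a record maximum, $\lambda$ can be compared with $c\sigma_k$ on all smaller scales at once. This bounds the hopcount from above for one well-chosen $N$. Record minima give lower bounds. If $H_N$ converges, then both bounds apply to the same limit, and they determine it.

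\subsection{Related work}\label{s-rel}
The closest work is that of van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ04}. They prove that $H_N$ has a non-degenerate limit law on $\{2,3\}$ when $\bar F$ varies regularly with index $1-\tau$ and $\tau\in(1,2)$. They also study degrees conditioned to be less than a power of $N$. The extended version with van den Esker \cite{EHHZ} treats further conditioning exponents and the boundary cases. For $\tau=1$ the limit is $2$. For $\tau=2$ the behavior depends on the slowly varying factor, and the hopcount is bounded under an additional assumption on that factor. All these results assume regular variation. To our knowledge, neither a classification of the limit laws nor the link with the Ackermann hierarchy has appeared before.

Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} describe the regime $\tau\in(1,2)$ by means of the Poisson--Dirichlet distribution, and we use this description for the laws on $\{2,3\}$. Andreis, Avena, Hazra and Matteini \cite{AAHM} recently obtained typical distances of at most three in an inhomogeneous random graph with infinite mean Pareto weights. Truncated power laws with $\tau\in(2,3)$ are studied in \cite{HK}, and logarithmic corrections at $\tau=3$ in \cite{DMM}.

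Several of our tools are classical. Paths that climb through layers of increasing degree go back to Reittu and Norros \cite{RN}. Lemma \ref{l-stable} is a form of the weak law of large numbers for relatively stable sums, and the use of record points is akin to that of P\'olya peaks; see \cite{BGT} for both. The hierarchy $\log,\log^*,\log^{**},\dots$ is familiar from deterministic constructions of shortcuts with a bounded number of hops \cite{AS}.

\subsection{Organization of the paper}
Theorems \ref{t-23} and \ref{t-id} are proved in Sections \ref{s-23} and \ref{s-id}. We derive Theorem \ref{t-class} in Section \ref{s-class} and prove Theorem \ref{t-ack} in Section \ref{s-ack}. Section \ref{s-conc} lists open problems. Four technical lemmas are proved in the appendix.

\section{Proof of Theorem \ref{t-23}}\label{s-23}
We begin with some facts that are used throughout. The matching can be generated sequentially: choose a free stub by any rule, and pair it with a uniformly chosen other free stub. Consider two disjoint sets of $n$ and $n'$ free stubs. If we pair the stubs of the first set one by one, there are at least $n/2$ opportunities to hit the second. Hence, given the degrees and the pairings so far,
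\begin{equation}\label{e-edge}
\prob(\text{no edge joins the two sets})\le e^{-nn'/(2L)}.
\end{equation}
If more than $L/2$ stubs are free, then such an edge has probability at most $2nn'/L$.

Define
\[
S(y)=\sum_{i=1}^N(D_i\wedge y),\qquad \nu(y)=\frac1L\sum_{i=1}^ND_i\indic\{D_i>y\}.
\]
Then $S(y)$ has mean $N\ell(y)$ and variance at most $yN\ell(y)$, and $S(y)/y$ is non-increasing. Comparing the sums term by term gives
\begin{equation}\label{e-nu}
1-\frac{S(y)}L\le\nu(y)\le\frac{1-S(z)/L}{1-z/y},\qquad 0<z<y.
\end{equation}

Since $D_1+D_2$ is tight and $L\ge N$, the partners of the stubs of nodes $1$ and $2$ can be coupled, whp, to independent uniform stubs. In particular, $H_N\ge2$ whp. Number the stubs in order of increasing degree, and write these uniform stubs as $\lceil U_{i,l}L\rceil$, where the $U_{i,l}$ are independent and uniform on $[0,1]$. The variables $W_i=\max_{l\le D_i}U_{i,l}$, $i=1,2$, are independent with the continuous distribution function $G$. Let $M_i$ be the largest degree of a neighbor of node $i$. Then whp, for all $y$ and $i=1,2$,
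\begin{equation}\label{e-W}
M_i\le y\quad\Longleftrightarrow\quad W_i\le1-\nu(y).
\end{equation}
From now on, the indicators in \eqref{e-IJ} refer to these $W_i$.

\begin{lemma}\label{l-stable}
Let $x\to\infty$ along a sequence, and put $N=\lfloor x/\ell(x)\rfloor$. Suppose that $\ell(z)\sim\ell(x)$ for some $z=o(x)$. Then $L/x\to1$ and $\max_iD_i/x\to0$ in probability, $H_N\ge3$ whp, and
\[
S(y)/L=\ell(y)/\ell(x)+\op(1)
\]
for every deterministic $y=y(x)\le x$.
\end{lemma}

\pf{Proof} The non-negative variable $S(x)-S(z)$ has mean $o(x)$. For $y\le z$, the variance of $S(y)$ is at most $zx=o(x^2)$. Together these give $S(y)/x=\ell(y)/\ell(x)+\op(1)$ for any $y\le x$. Moreover,
\[
\max_i(D_i\wedge x)\le z+S(x)-S(z)=\op(x),
\]
so that $L=S(x)$ whp. Finally, two independent uniform stubs belong to the same node with probability at most $\max_iD_i/L$. Hence nodes $1$ and $2$ whp have no common neighbor.\qed

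\pf{Proof of Theorem \ref{t-23}}
Assume \eqref{e-crit}, and fix $A,T>1$. For large $N$, choose $x$ with $N\ell(x)=Ax$. By Chebyshev's inequality,
\[
\prob(L<x)\le\prob(S(x)<x)\le A/(A-1)^2.
\]
On the event $\{L\ge x\}$,
\[
1-\nu(T\sqrt L)\le\frac{S(T\sqrt L)}{L}\le\frac{TS(\sqrt x)}{\sqrt{xL}}\le\frac{TS(\sqrt x)}x .
\]
The right-hand side has mean $TA\ell(\sqrt x)/\ell(x)\to0$. As $A$ is arbitrary, $\nu(T\sqrt L)\to1$ in probability. So whp the first stubs of nodes $1$ and $2$ are paired to nodes of degree above $T\sqrt L$. By \eqref{e-edge}, these nodes are equal or adjacent except with probability $e^{-T^2/2}+o(1)$. Letting $T\to\infty$ gives $H_N\in\{2,3\}$ whp.

Now suppose that $\ell(\sqrt x)\ge\eta\ell(x)$ along a sequence $x\to\infty$, where $0<\eta<1$. Take $N=\lfloor x/(2\ell(x))\rfloor$. By Markov's inequality, $S(x)<x$ with probability at least $1/2$, and then $L=S(x)<x$. By Chebyshev's inequality, $S(\sqrt x)\ge\eta x/4$ whp. Put $T=8/\eta$, and choose $r$ with $\prob(D_1,D_2\le r)\ge3/4$. By \eqref{e-nu}, with probability at least $1/4-o(1)$ the degrees satisfy
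\[
D_1,D_2\le r,\qquad \eta x/4\le L<x,\qquad 1-\nu(T\sqrt x)\ge\eta/8 .
\]
Fix such degrees. With probability at least $(\eta/8)^{2r}-o(1)$, the stubs of nodes $1$ and $2$ are paired to distinct nodes in $\{3,\dots,N\}$ of degree at most $T\sqrt x$. Each of the two sets of neighbors then has at most $n=rT\sqrt x$ stubs. No edge joins these sets with probability at least $(1-2n/L)^n$, which is bounded away from zero. Hence $\limsup_N\prob(H_N>3)>0$.

For the last claim, split $[\sqrt x,x]$ into $\lfloor\sqrt{\log x}\rfloor$ intervals with equal ratios of endpoints. The total increase of $\lambda$ over them is at most $\log(1/\eta)$. So one of them, say $[z,x']$, has $\lambda(x')-\lambda(z)\to0$, while $z=o(x')$. Lemma \ref{l-stable}, applied at $x'$, gives $H_N\ge3$ whp along a subsequence.\qed

\section{Proof of Theorem \ref{t-id}}\label{s-id}
We use four lemmas, whose proofs are in the appendix. The first concerns the functions $\sigma_k$. For $x\ge e^e$, put
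\begin{equation}\label{e-t}
w=\log\log x,\qquad t_0=x^{1/10},\qquad t_1=w^{1/3},\qquad t_j=\sigma_j(x)^{1/3}\quad(j\ge2).
\end{equation}

\begin{lemma}\label{l-sigma}
\begin{enumerate}
\item[{\rm(a)}] Each $\sigma_k$ is $C^1$, strictly increasing, concave and unbounded, and $\sigma_k(e)=1$. For $x\ge1$ we have $\sigma_{k+1}'(x)\le\sigma_k'(x)\le1/x$. For $x\ge e$,
\[
\sigma_{k+1}(x)\le1+\log\sigma_k(x),\qquad \sigma_{k+1}'(x)\le\sigma_k'(x)/\sigma_k(x).
\]
\item[{\rm(b)}] For $k\ge2$, $b\ge1$ and $x\ge e^e$, we have $\sigma_k(x^b)-\sigma_k(x)\le(\log b)/\log\log x$.
\item[{\rm(c)}] The function $\sigma_k'$ varies regularly with index $-1$. There is a constant $C_k$ such that, for $x\ge e$ and $1\le j\le k$,
\[
\sigma_k'(x)\ge x^{-C_k},\qquad\sigma_k'(x)\ge\sigma_j'(x)\,\sigma_j(x)^{-C_k}.
\]
\item[{\rm(d)}] There is an absolute constant $C_0$ such that, whenever $j\ge0$ and $t_{j+1}\ge C_0$,
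\[
t_{j+1}^2\le t_j,\qquad\sigma_{j+2}(x)-\sigma_{j+2}(t_j/2)\le C_0\,t_{j+1}^{-3}.
\]
\end{enumerate}
\end{lemma}

Part (a) shows that $\alpha(x)$ is finite, since the iterates of $u\mapsto1+\log u$ on $[1,\infty)$ converge to $1$.

In the next two lemmas the degrees are fixed. The first produces short paths.

\begin{lemma}\label{l-ladder}
Let $V_0\subseteq\dots\subseteq V_m$ be sets of nodes, where $V_j$ holds a fraction $\nu_j$ of the stubs. Suppose that for $j\ge1$ all nodes in $V_j$ have degree above $y_j$. Suppose also that the sequential pairing has been stopped at a stage where exactly one stub of $V_m$ is paired, and that this stub belongs to node $v$. Then, given the pairings so far,
\[
\prob(\dist(v,V_0)>m)\le\sum_{j=1}^me^{-(y_j-1)\nu_{j-1}/2}.
\]
\end{lemma}

The second rules out short paths. For $\by=(y_0,\dots,y_m)$ with all $y_j\ge2$, put $|\by|=y_0\cdots y_m$. We call a node \emph{$\by$-bounded} if, for $0\le j\le m$, all nodes at distance $j$ from it have degree at most $y_j$.

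\begin{lemma}\label{l-slow}
\begin{enumerate}
\item[{\rm(a)}] If $|\by|\le L/16$, then a given node is $\by$-bounded but not $(\by,z)$-bounded with probability at most $2|\by|\nu(z)$.
\item[{\rm(b)}] Let $\by'=(y_0',\dots,y'_{m'})$. The probability that node $1$ is $\by$-bounded, node $2$ is $\by'$-bounded and $H_N\le m+m'+1$ is at most $32|\by||\by'|/L$.
\end{enumerate}
\end{lemma}

The last lemma shows that taking $N$ larger than $x/\ell(x)$ by a logarithmic factor makes all degrees up to $x$ well represented in the sample.

\begin{lemma}\label{l-hub}
Fix $K\ge1$ and $c>0$. Let $x\to\infty$ along a sequence on which $x\prob(D\ge x)/\ell(x)\ge c(\log x)^{1-K}$, and put $N=\lfloor x(\log x)^K/\ell(x)\rfloor$.
\begin{enumerate}
\item[{\rm(a)}] Whp, the largest degree $\Delta$ satisfies $\Delta\ge x$ and $\Delta/L\ge(\log x)^{-K-1}$.
\item[{\rm(b)}] For fixed $\varepsilon>0$, uniformly in $y\le x/2$,
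\[
\prob\Big(\nu(y)<(1-\varepsilon)\big(1-\ell(y)/\ell(x)\big)\Big)=O(1/\log x).
\]
\item[{\rm(c)}] Whp, $\nu(L^{2/3})\ge\min\{\nu(x^{5/6}),1/2\}$.
\end{enumerate}
\end{lemma}

We now prove two comparison results. In both, $k\ge2$, $c\in(0,\infty)$ and $y_*\ge e$ are fixed, and $x\to\infty$ along a sequence.

\begin{prop}\label{p-up}
Suppose that $\lambda(x)-\lambda(y)\ge c(\sigma_k(x)-\sigma_k(y))$ for all $y\in[y_*,x]$. Put $K=C_k+1$ and $N=\lfloor x(\log x)^K/\ell(x)\rfloor$. Then whp
\[
H_N\le2k+\max\{I_1+J_2,\,I_2+J_1\}.
\]
\end{prop}

\pf{Proof} Letting $y\uparrow x$ in the hypothesis, and using Lemma \ref{l-sigma}(c) with $j=1$, we get
\[
\prob(D\ge x)/\ell(x)\ge c\sigma_k'(x)\ge cx^{-1}(\log x)^{-C_k}.
\]
So Lemma \ref{l-hub} applies. For every deterministic $y\in[y_*,x/2]$ it gives
\begin{equation}\label{e-nulow}
\nu(y)\ge(1-\op(1))\big(1-e^{-c(\sigma_k(x)-\sigma_k(y))}\big).
\end{equation}

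Let $V_0$ consist of one node of largest degree. For $1\le j\le k$, put $y_j=\sigma_j(x)^{K+2}$ and let $V_j$ be the set of nodes of degree above $y_j$. These sets are whp nested. By \eqref{e-sigma} and Lemma \ref{l-sigma}(b),
\begin{equation}\label{e-one}
\sigma_{j+1}(x)-\sigma_{j+1}(y_j)\to1 .
\end{equation}
For $j<k$ and large $x$, Lemma \ref{l-sigma}(c) therefore gives $\sigma_k(x)-\sigma_k(y_j)\ge\frac12\sigma_{j+1}(x)^{-C_k}$. By \eqref{e-nulow}, $y_{j+1}\nu(y_j)\to\infty$ in probability. Also, $y_1\Delta/L\ge\log x$ whp.

Fix $m\le k$ and $i\in\{1,2\}$. Whp node $i$ is not in $V_m$. Pair its stubs until $V_m$ is hit, and apply Lemma \ref{l-ladder}. This shows that, whp,
\[
M_i>y_m\quad\Longrightarrow\quad\dist(i,V_0)\le m+1 .
\]
Since $\sigma_k(x)-\sigma_k(y_k)\to\infty$, we have $\nu(y_k)\to1$ in probability, and so $M_i>y_k$ whp. By \eqref{e-nulow} and \eqref{e-one}, $1-\nu(y_{k-1})\le e^{-c}+\op(1)$. In view of \eqref{e-W}, $I_i=0$ whp implies $M_i>y_{k-1}$. Thus $\dist(i,V_0)\le k+I_i$ whp, and
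\[
H_N\le2k+I_1+I_2\quad\text{whp}.
\]
This is the claim when $k\ge3$.

For $k=2$, it remains to show that whp $J_1=J_2=0$ implies $H_N\le5$. Put $y^\circ=w^{K+2}$. Since $\sigma_2(x)=2+\sigma_2(w)$, Lemma \ref{l-sigma}(b),(c) gives
\[
\sigma_2(x)-\sigma_2(y^\circ)\to2,\qquad\sigma_2(x)-\sigma_2(x^{5/6})\ge\log(6/5)\,w^{-C_2}.
\]
By the first relation, \eqref{e-nulow} and \eqref{e-W}, $J_i=0$ whp implies $M_i>y^\circ$. By the second relation, \eqref{e-nulow} and Lemma \ref{l-hub}(c), $y^\circ\nu(L^{2/3})\to\infty$ in probability. Lemma \ref{l-ladder} with $m=1$ now shows that, whp, if $J_i=0$ then node $i$ is within distance $2$ of a node of degree above $L^{2/3}$. There are at most $L^{1/3}$ such nodes. By \eqref{e-edge}, they are pairwise adjacent except with probability $L^{2/3}e^{-L^{1/3}/2}$. This gives $H_N\le2+1+2$.\qed

\begin{prop}\label{p-low}
Suppose that $\lambda(x)-\lambda(y)\le c(\sigma_k(x)-\sigma_k(y))$ for all $y\in[y_*,x]$. Put $N=\lfloor x/\ell(x)\rfloor$. Then whp
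\[
H_N\ge2k+\max\{I_1+J_2,\,I_2+J_1\}.
\]
\end{prop}

\pf{Proof} By Lemma \ref{l-sigma}(b), $\ell(\sqrt x)\sim\ell(x)$. So Lemma \ref{l-stable} applies, $L/x\to1$ in probability, and $L=S(x)$ whp. Let $y\le x$ be deterministic with $y\to\infty$. The mean of $S(x)-S(y/2)$ is at most $x(\lambda(x)-\lambda(y/2))$. Hence \eqref{e-nu} with $z=y/2$ gives
\begin{equation}\label{e-nuup}
\nu(y)=\Op\big(\sigma_k(x)-\sigma_k(y/2)\big).
\end{equation}
Taking $z=\sqrt y$ instead, and using Lemmas \ref{l-stable} and \ref{l-sigma}(b), we get
\begin{equation}\label{e-nuup2}
1-\nu(y)\ge e^{-c(\sigma_k(x)-\sigma_k(y))}-\op(1).
\end{equation}

\emph{The case $k\ge3$.} Recall \eqref{e-t}. For $0\le j\le k-2$ we have $\sigma_k'\le\sigma_{j+2}'$. So \eqref{e-nuup} and Lemma \ref{l-sigma}(d) give
\[
\nu(t_j)=\Op(t_{j+1}^{-3}),\qquad t_kt_{k-1}\cdots t_{j+1}\le t_{j+1}^2 .
\]
Put $\bt^0=(t_k,t_{k-2},t_{k-3},\dots,t_0)$ and $\bt^1=(t_k,t_{k-1},t_{k-2},\dots,t_0)$. Note that $D_i\le t_k$ whp for $i=1,2$. Repeated use of Lemma \ref{l-slow}(a) shows that whp node $i$ is $\bt^0$-bounded, and that it is $\bt^1$-bounded if $M_i\le t_{k-1}$.

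We have $\sigma_k(x)-\sigma_k(t_{k-1})\to1$. By \eqref{e-nuup2} and \eqref{e-W}, $I_i=1$ whp implies $M_i\le t_{k-1}$. Hence node $i$ is whp $\bt^{I_i}$-bounded. Since $|\bt^0|,|\bt^1|\le x^{1/5}$, Lemma \ref{l-slow}(b), applied to each of the four pairs of vectors, gives whp
\[
H_N\ge(k-1+I_1)+(k-1+I_2)+2=2k+I_1+I_2 .
\]

\emph{The case $k=2$.} Put $\rho=e^{-\sqrt w}$, $u_-=x^\rho$ and $u_+=x^{1-2\rho}$. Then
\[
\log\log(u_-/2)=w-\sqrt w-o(1),\qquad\log\log(u_+/2)=w-O(\rho).
\]
We use $\sigma_2(y)=2+\sigma_2(\log\log y)$ and $\sigma_2'(y)\le1/y$ in \eqref{e-nuup} to obtain
\[
\nu(u_-)=\Op(w^{-1/2}),\qquad\nu(u_+)=\Op(\rho).
\]
Further, $\sigma_2(x)-\sigma_2(e^{t_1})\to1$ and $\sigma_2(x)-\sigma_2(t_1)\to2$. By \eqref{e-nuup2} and \eqref{e-W}, whp $I_1=1$ implies $M_1\le e^{t_1}$, and $J_2=1$ implies $M_2\le t_1$.

Since $t_2\le\log w$ for large $x$, both $t_2e^{t_1}\rho$ and $t_2t_1w^{-1/2}$ tend to zero. So Lemma \ref{l-slow}(a) shows that, whp,
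\begin{itemize}
\item node $1$ is $(t_2,u_+)$-bounded, and it is $(t_2,e^{t_1},u_+)$-bounded if $I_1=1$;
\item node $2$ is $(t_2,u_-)$-bounded, and it is $(t_2,t_1,u_-)$-bounded if $J_2=1$.
\end{itemize}
For each of the four pairs of vectors, $|\by||\by'|\le u_+u_-\log x=x(\log x)/u_-=o(x)$. By Lemma \ref{l-slow}(b), whp
\[
H_N\ge(1+I_1)+(1+J_2)+2 .
\]
The same holds with the two nodes interchanged.\qed

\pf{Proof of Theorem \ref{t-id}}
We write $\preceq$ for the stochastic order. The law $Q_{k,c}$ is continuous in $c\in[0,\infty]$, and $Q_{k,c}(2k)=(1-G(e^{-c}))^2$ is strictly increasing in $c$.

(i) Fix $k\ge2$, and let $c^-$ and $c^+$ be the lower and upper limits of $\lambda/\sigma_k$. If $0<c<c^+$, then the continuous function $\lambda-c\sigma_k$ is unbounded above. So there are arbitrarily large $x$ at which it attains its maximum over $[e,x]$. These $x$ satisfy the hypothesis of Proposition \ref{p-up}, whence $Q\preceq Q_{k,c}$. If $c^-<c<\infty$, then record minima and Proposition \ref{p-low} give $Q\succeq Q_{k,c}$ in the same way.

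If $c^-<c<c'<c^+$, then $Q_{k,c}\preceq Q\preceq Q_{k,c'}$ and $Q_{k,c'}$ would follow $Q_{k,c}$ in the stochastic order. This contradicts $Q_{k,c}(2k)<Q_{k,c'}(2k)$. So $c_k$ exists. By continuity,
\[
Q\preceq Q_{k,c_k}\ \text{ if }c_k>0,\qquad Q\succeq Q_{k,c_k}\ \text{ if }c_k<\infty .
\]
If all $c_k$ vanish, then $Q\succeq\delta_{2k+2}$ for all $k$, so $Q=\delta_\infty$. Otherwise, let $k$ be the least index with $c_k>0$.
\begin{itemize}
\item If $c_k<\infty$, then $Q=Q_{k,c_k}$.
\item If $c_k=\infty$ and $k\ge3$, then $\delta_{2k}=Q_{k-1,0}\preceq Q\preceq Q_{k,\infty}=\delta_{2k}$.
\item If $c_2=\infty$, then $Q$ lives on $\{2,3,4\}$. By Theorem \ref{t-23}, either $Q(4)=0$ or $Q(2)=0$.
\end{itemize}

(ii) For $0<c'<c$, the function $\lambda-c'\sigma_k$ is eventually increasing. So the hypothesis of Proposition \ref{p-up} holds with $c'$ for all large $x$. For $c<c'<\infty$, the same is true of Proposition \ref{p-low}. By continuity of $\ell$, every large integer $N$ is of the form used in either proposition. Letting $c'\to c$ completes the proof.\qed

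\section{Proof of Theorem \ref{t-class}}\label{s-class}
\pf{Necessity} By Theorem \ref{t-id}(i), it only remains to check that $Q_{2,c}$ is of type (iii) when $0<c=c_2<\infty$. In that case $D$ is unbounded, so $Y=e^{-cD}$ is non-degenerate with values in $(0,1)$. Since $a=\expec[Y]$ and $s=\expec[Y^2]$,
\begin{equation}\label{e-as}
0<a<1,\qquad a^2<s<a .
\end{equation}
Equivalently, $0<a<1$ and $0<a-s<a(1-a)$. The laws \eqref{e-Q2} with such $(a,s)$ are exactly those in (iii).

\pf{Sufficiency} Let $g$ be non-integrable at infinity and regularly varying with a negative index. Let $\mathcal F(g)$ be the class of degree laws with $\bar F\sim Ag$ for some $A>0$. This class is non-empty, because $g$ is asymptotic to a non-increasing function \cite[Theorem 1.5.3]{BGT}. It is convex. It is also dense, in total variation, among all laws on $\{1,2,\dots\}$, since mixing with a law of finite support only changes $A$. Its members have infinite mean, and $\ell(x)\sim A\int^xg$.

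\smallskip
\emph{Laws on $\{2,3\}$.} Take $g(x)=x^{-\gamma}$ with $0<\gamma<1$, so that \eqref{e-crit} holds. The ranked ratios $D_i/L$ converge in distribution to a Poisson--Dirichlet sequence $(P_i)$, which satisfies $\sum_iP_i=1$ and $\expec\sum_iP_i^2=1-\gamma$; see \cite[Section 2.1]{BHH} and \cite{PY}. Deleting $D_1$ and $D_2$ does not change this limit, so it is independent of them. Hence
\[
\prob(H_N=2)\to\sum_{m,n\ge1}f_mf_n\,p_\gamma(m,n),
\]
where $p_\gamma(m,n)$ is the probability that two samples of sizes $m$ and $n$, drawn independently from $(P_i)$, have an index in common. We have $p_\gamma(1,1)=1-\gamma$, and $p_\gamma(m,m)\to1$ as $m\to\infty$. By convexity and density, the limit takes every value in $(1-\gamma,1)$ as $F$ ranges over $\mathcal F(g)$. Varying $\gamma$ gives all non-degenerate laws on $\{2,3\}$.

If $\bar F$ varies slowly, then $\max_iD_i/L\to1$ in probability \cite{Dar}, and the limit law is $\delta_2$. If $g(x)=x^{-1}e^{\sqrt{\log x}}$, then \eqref{e-crit} holds and $\ell(x/\log x)\sim\ell(x)$. By Theorem \ref{t-23} and Lemma \ref{l-stable}, the limit law is then $\delta_3$.

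\smallskip
\emph{Laws on $\{3,4\}$.} Take $g(x)=x^{-1}(\log x)^{c-1}$ with $c\ge0$. Then $\lambda'(x)\sim c/(x\log x)$ if $c>0$, and $\lambda'(x)\sim1/(xw\log x)$ if $c=0$. On the other hand,
\[
\sigma_2'(x)=\frac{\sigma_2'(w)}{x\log x}\le\frac1{x(\log x)\,w\log w}.
\]
So Theorem \ref{t-id}(ii) gives $H_N\le4$ whp.

Choose $x$ with $N=x/\ell(x)$. Lemma \ref{l-stable} applies, so $H_N\ge3$ whp. Together with \eqref{e-nu}, it also gives $1-\nu(x^\beta)\to\beta^c$ in probability for $0<\beta<1$. By \eqref{e-W},
\[
\log M_i/\log x=W_i^{1/c}+\op(1),
\]
where $W_i^{1/c}$ is read as $0$ if $c=0$. Once the stubs of nodes $1$ and $2$ are paired, the neighbors of node $i$ whp have between $M_i-1$ and $D_iM_i$ free stubs. By \eqref{e-edge} and the bound following it,
\[
\prob(H_N=3)\to\prob\big(W_1^{1/c}+W_2^{1/c}>1\big).
\]
For $c=0$ the limit law is $\delta_4$. For $c>0$, the right-hand side tends to $1$ when $F$ approaches $\delta_m$ and $m\to\infty$. When $F$ approaches $\delta_1$, it tends to $\prob(U_1^{1/c}+U_2^{1/c}>1)$ with independent uniform $U_i$, and this vanishes as $c\downarrow0$. By convexity, all values in $(0,1)$ occur.

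\smallskip
\emph{The remaining laws.} For $k\ge2$ and $0<c<\infty$, take $g=\sigma_k'e^{c\sigma_k}$. This function varies regularly with index $-1$, by Lemma \ref{l-sigma}(b),(c). Then $\lambda'\sim c\sigma_k'$, and the limit law is $Q_{k,c}$. As $F$ ranges over $\mathcal F(g)$, the number $a=G(e^{-c})$ takes every value in $(0,e^{-c})$. This gives (iv) for $0<a<1$.

For $k=2$ and fixed $c$, the attained pairs $(a,s)$ form a convex set that is dense in the convex hull of $\{(e^{-cm},e^{-2cm}):m\ge1\}$. They therefore fill the interior of this hull. A pair satisfying \eqref{e-as} is interior to a triangle with vertices on the arc $\{(u,u^2):0<u<1\}$, and hence to the hull once $c$ is small. This gives (iii).

Next take $g=\sigma_k'$ with $k\ge2$. Then $\lambda'\sim\sigma_k'/\sigma_k$, so $\lambda'/\sigma_k'\to0$. By Lemma \ref{l-sigma}(a),
\[
\frac{\lambda'(x)}{\sigma_{k+1}'(x)}\sim\frac1{\sigma_k(x)\,\sigma_{k+1}'(\sigma_k(x))}\ge\log\sigma_k(x)\to\infty .
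\]
By Theorem \ref{t-id}(ii), the limit law is $\delta_{2k+2}$. This gives (iv) for $a\in\{0,1\}$. Finally, (v) is provided by Theorem \ref{t-ack}(ii), which we prove next.\qed

\section{Proof of Theorem \ref{t-ack}}\label{s-ack}
\pf{Proof of part (i)} The function $\phi(x)=\sum_{j\ge1}j^{-2}(1-1/\sigma_j(x))$ is continuous and bounded on $[e,\infty)$, while $\lambda(x)\to\infty$. So $\lambda-\phi$ has record maxima at arbitrarily large $x$, and we let $x\to\infty$ along such points. For $e\le y\le x$ and all $j\ge1$,
\begin{equation}\label{e-rec}
\lambda(x)-\lambda(y)\ge\phi(x)-\phi(y)\ge\frac{\sigma_j(x)-\sigma_j(y)}{j^2\sigma_j(x)^2}.
\end{equation}
Taking $j=1$ and $y\uparrow x$ shows that Lemma \ref{l-hub} applies with $K=3$. Let $N$ be as in that lemma.

Let $m$ be the largest $j$ with $\sigma_j(x)\ge j$. Then $m\to\infty$, and $m\le\sigma_2(x)=o(\log x)$. Since $N\ge\log x$ and $\sigma_m'\le\sigma_2'$, we have $\sigma_m(N)\ge\sigma_m(x)-1>2$. Hence $m<\alpha(N)$, and it suffices to prove that $H_N\le2m+O(\log m)$ whp.

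Put $y_j=\sigma_j(x)^5$ for $1\le j\le m$, and define $V_0,\dots,V_m$ as in the proof of Proposition \ref{p-up}. For large $x$, Lemma \ref{l-sigma}(b) gives $\sigma_{j+1}(x)-\sigma_{j+1}(y_j)\ge1/2$ for all $j\le m$. By \eqref{e-rec}, Lemma \ref{l-hub}(b) and a union bound, whp
\[
\nu(y_j)\ge\tfrac18(j+1)^{-2}\sigma_{j+1}(x)^{-2},\qquad1\le j\le m .
\]
It follows that $y_{j+1}\nu(y_j)\ge m/8$ for $j<m$, and that $\nu(y_m)\ge(m+1)^{-4}/8$. Also, $y_1\Delta/L\ge\log x\geq m$ whp. So the bound in Lemma \ref{l-ladder} is $O(me^{-m/16})$, which tends to zero.

It remains to reach $V_m$ quickly. Whp node $1$ is not in $V_m$. Explore from node $1$ in breadth-first order, stopping when $V_m$ is hit or after $T=m^5$ pairings. Call a pairing \emph{bad} if the partner belongs to a node that was already discovered or has degree at most $2$. Given the past, this has probability at most
\[
\varepsilon_N=\frac{2N+(T+1)y_m}{L-2T}.
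\]
Here $\varepsilon_N\to0$ in probability, because $L/N\to\infty$ in probability, $L\ge x$ whp, and $Ty_m\le(\log x)^{10}$. The probability that, for some $n$, more than $n/4$ of the first $n$ pairings are bad is at most $\sum_{n\ge1}2^n\varepsilon_N^{n/4}$, which also tends to zero.

A pairing that is not bad increases the number of free stubs on discovered nodes by at least one. A bad pairing decreases it by at most two. So whp there are more than $n/4$ such stubs after $n$ pairings, for every $n$ up to the stopping time. In particular, the exploration does not die out. If one generation is completed after $n$ pairings, then the next takes at least $n/8$ further pairings. The exploration therefore stays within distance $O(\log T)$ of node $1$. It makes $T$ pairings without hitting $V_m$ with probability at most $e^{-T\nu(y_m)}\to0$.

By Lemma \ref{l-ladder}, $\dist(1,V_0)\le m+O(\log m)$ whp. The same holds for node $2$.\qed

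\pf{Proof of part (ii)} Define $\xi_k$ by $\sigma_k(\xi_k)=2$. By \eqref{e-sigma} and $\sigma_{k+1}(e)=1$, we have $\sigma_k(\xi_{k+1})=e$. So the $\xi_k$ increase, and they tend to infinity because $\alpha$ is finite. Put $g=1$ on $[0,\xi_1]$ and $g=\sigma_k'$ on $(\xi_k,\xi_{k+1}]$. By Lemma \ref{l-sigma}(a), $g$ is non-increasing and tends to zero. Its integral over each interval $(\xi_k,\xi_{k+1}]$ equals $e-2$. Define $F$ by $\prob(D\ge n)=g(n)$ for $n\ge1$. Then $\expec[D]=\infty$, and
\begin{equation}\label{e-tail}
\bar F(y)\le\sigma_k'(y)\qquad\text{for all }k\geq1\text{ and }y>\xi_k .
\end{equation}

Put $x=N^2$. Since $N\bar F(x)\le1/N$, we have $L=S(x)$ whp. Let $m=m(N)\ge2$ be any sequence with $\alpha(x)-m\to\infty$. As $\alpha(x)\ge\alpha(N)$, it suffices to show that $H_N>2m+1$ whp.

We have $\sigma_{\alpha(x)-1}(x)>2$ and $\sigma_j(x)\ge e^{\sigma_{j+1}(x)-1}$. Hence $\sigma_{m+2}(x)\to\infty$ and $t_m\to\infty$. For large $N$, Lemma \ref{l-sigma}(d) thus applies to all $0\le j<m$. It gives $\sigma_{j+2}(t_j/2)\ge\sigma_{j+2}(x)-1>2$, that is, $t_j/2>\xi_{j+2}$. By \eqref{e-tail} and Lemma \ref{l-sigma}(d) again,
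\[
\expec[S(x)-S(t_j/2)]=N\int_{t_j/2}^x\bar F(y)\,dy\le C_0Nt_{j+1}^{-3}.
\]
By \eqref{e-nu} and $L\ge N$, it follows that
\[
\expec\big[\nu(t_j)\indic\{L=S(x)\}\big]\le2C_0t_{j+1}^{-3}.
\]
Let $\bt=(t_m,\dots,t_0)$. Since $t_m\cdots t_{j+1}\le t_{j+1}^2$, Lemma \ref{l-slow}(a) shows that a given node fails to be $\bt$-bounded with probability at most
\[
\prob(L\neq S(x))+\prob(D>t_m)+4C_0\sum_{j=0}^{m-1}t_{j+1}^{-1}=o(1).
\]
Finally, $|\bt|^2\le t_0^4=N^{4/5}=o(L)$. So Lemma \ref{l-slow}(b) gives $H_N>2m+1$ whp.\qed

\section{Conclusions}\label{s-conc}
We have found all limit laws of the hopcount for i.i.d.\ degrees. We have not found their exact domains of attraction, and the following questions remain.
\begin{itemize}
\item[(i)] For $0<c<\infty$, the condition $\lambda\sim c\sigma_k$ is necessary for convergence to $Q_{k,c}$, and its differentiated form is sufficient. Is there a simple condition that is both necessary and sufficient?
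\item[(ii)] Does a non-degenerate limit law on $\{2,3\}$ force $\bar F$ to vary regularly?
\item[(iii)] Can the term $C\log\alpha(N)$ in Theorem \ref{t-ack}(i) be reduced?
\end{itemize}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{l-sigma}}
(a) We use induction on $k$, the claims about $\sigma_1$ being clear. For $x\ge1$ we have $0\le\sigma_k(x)\le x-1$. So the sequence $x_0=x$, $x_{n+1}=\sigma_k(x_n)$ enters $[0,1)$ at a finite index $m$. Then
\begin{equation}\label{e-prod}
\sigma_{k+1}(x)=m+x_m-1,\qquad\sigma_{k+1}'(x)=\prod_{n<m}\sigma_k'(x_n).
\end{equation}
Each factor is positive, at most $1$ and non-increasing in $x$. When $m$ increases, $\sigma_{k+1}$ does not jump, and the new factor enters with the value $\sigma_k'(1)=1$. Hence $\sigma_{k+1}$ is $C^1$, strictly increasing, concave and unbounded, and $\sigma_{k+1}'\le\sigma_k'$. In particular, $\sigma_{k+1}\le\log$ on $[1,\infty)$. Also, $\sigma_{k+1}(e)=1+\sigma_{k+1}(1)=1$. For $x\ge e$ we have $\sigma_k(x)\ge1$, and the last two inequalities follow from \eqref{e-sigma} and from
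\begin{equation}\label{e-chain}
\sigma_{k+1}'(x)=\sigma_k'(x)\,\sigma_{k+1}'(\sigma_k(x)).
\end{equation}

(b) Since $\sigma_k'\le\sigma_2'$, the difference is at most
\[
\sigma_2(x^b)-\sigma_2(x)=\sigma_2(w+\log b)-\sigma_2(w)\le(\log b)/w .
\]

(c) The function $h_k=-\log\sigma_k'$ is locally Lipschitz. We claim that $0\le h_k'(x)\le3^k/x$ for almost all $x\ge1$. This is clear for $k=1$. In \eqref{e-prod} we have $dx_n/dx\le1/(x_0\cdots x_{n-1})$. Moreover, $x_{m-1}\ge1$ and $x_n\ge e$ for $n\le m-2$. By induction,
\[
h_{k+1}'(x)\le3^k\sum_{n<m}\frac1{x_0\cdots x_n}\le\frac{3^k}x\Big(1+\sum_{n\ge1}e^{1-n}\Big)\le\frac{3^{k+1}}x .
\]
This proves the claim, and integrating it gives $\sigma_k'(x)\ge x^{-3^k}$.

By \eqref{e-chain},
\[
\sigma_k'(x)=\sigma_j'(x)\prod_{i=j}^{k-1}\sigma_{i+1}'(\sigma_i(x)),
\]
where $1\le\sigma_i(x)\le\sigma_j(x)$ for $x\ge e$. So both inequalities hold with $C_k=k3^k$. The case $j=1$ shows that $\log(x\sigma_k'(x))=-\sum_{i<k}h_{i+1}(\sigma_i(x))$. The derivative of this function is $O(\sum_{i<k}\sigma_i'(x)/\sigma_i(x))=o(1/x)$. Hence $x\sigma_k'(x)$ varies slowly.

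(d) Let $j=0$. The first inequality is clear for large $x$, and the second follows from (b), since $t_0/2\ge x^{1/20}$ for large $x$.

Let $j\ge1$. By \eqref{e-sigma},
\[
t_{j+1}^3=\sigma_{j+1}(x)\le2+\sigma_{j+1}(t_j^3)\le2+3\log t_j .
\]
If $C_0$ is large, this gives $t_j\ge t_{j+1}^2$. Then $t_j^3\le(t_j/2)^4$, and (b) yields $\sigma_{j+1}(x)-\sigma_{j+1}(t_j/2)\le3$. Since $\sigma_{j+2}'\le\sigma_{j+1}'/\sigma_{j+1}$, we conclude that
\[
\sigma_{j+2}(x)-\sigma_{j+2}(t_j/2)\le\frac3{t_{j+1}^3-3}\le C_0t_{j+1}^{-3}.
\]
\qed

\subsection{Proof of Lemma \ref{l-ladder}}
We use induction on $m$, the case $m=0$ being trivial. If $v\in V_{m-1}$, then the induction hypothesis applies at once. Otherwise all stubs of $V_{m-1}$ are free. Pair the free stubs of $v$ one at a time, until a partner lies in $V_{m-1}$. Each attempt uses at most two stubs of $v$, so at least $(y_m-1)/2$ attempts are available. Each succeeds with conditional probability at least $\nu_{m-1}$. Thus all of them fail with probability at most $e^{-(y_m-1)\nu_{m-1}/2}$. At the first success, exactly one stub of $V_{m-1}$ is paired, and it belongs to a neighbor of $v$. The induction hypothesis applies to that neighbor.\qed

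\subsection{Proof of Lemma \ref{l-slow}}
If a node is $\by$-bounded, then the nodes at distance $j\le m$ from it hold at most $y_0\cdots y_j$ stubs. As all $y_j\ge2$, its ball of radius $m$ holds at most $2|\by|$ stubs. All explorations below are breadth-first, and are abandoned as soon as they find a node that violates the relevant degree bound.

(a) Reveal the ball of radius $m$, and then pair the remaining stubs at distance $m$, of which there are at most $|\by|$. There are always at least $L/2$ possible partners. So each of these last pairings finds a node of degree above $z$ with probability at most $2\nu(z)$.

(b) We may assume that $|\by||\by'|\le L/32$ and $D_2\le y_0'$. Again there will always be at least $L/2$ possible partners. Reveal the ball $B$ of radius $m$ around node $1$. This takes at most $2|\by|$ pairings, and it finds node $2$ with probability at most $4|\by||\by'|/L$. If it does not, pair all stubs of the nodes within distance $m'$ of node $2$, stopping if $B$ is hit. This takes at most $2|\by'|$ pairings, and each hits $B$ with probability at most $4|\by|/L$. If none does, then $\dist(2,B)>m'+1$, and so $H_N>m+m'+1$.\qed

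\subsection{Proof of Lemma \ref{l-hub}}
By assumption, $N\prob(D\ge x)\ge(c-o(1))\log x$. Also, $\expec[S(x)]\le x(\log x)^K$.

(a) The first bound gives $\Delta\ge x$ whp. In that case $D_i\le(D_i\wedge x)\Delta/x$ for all $i$. Hence $L/\Delta\le S(x)/x=\Op((\log x)^K)$.

(b) Both $S(x)$ and $S(x)-S(y)$ are sums of i.i.d.\ variables in $[0,x]$, with means at least $N\prob(D\ge x)x/2$. The variance of each is at most $x$ times its mean. So the ratio of variance to squared mean is $O(1/\log x)$, uniformly in $y\le x/2$. By \eqref{e-nu}, $\nu(y)\ge(S(x)-S(y))/S(x)$, and the claim follows from Chebyshev's inequality.

(c) If $L\le x^{5/4}$, then $\nu(L^{2/3})\ge\nu(x^{5/6})$. If $L>x^{5/4}$, then
\[
1-\nu(L^{2/3})\le\frac{S(L^{2/3})}L\le\frac{S(x)\max\{1,L^{2/3}/x\}}L\le\frac{S(x)}{x^{5/4}},
\]
and the right-hand side tends to zero in probability.\qed

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and B. Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University (1987).
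\bibitem{AAHM} L. Andreis, L. Avena, R. S. Hazra and E. Matteini. Inhomogeneous random graphs: how heavy tails reshape connectivity. arXiv:2610.29564 (2026).
\bibitem{BHH} S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. Extreme value theory, Poisson--Dirichlet distributions, and first passage percolation on random networks. \emph{Adv. Appl. Probab.} {\bf 42} (2010), 706--738; arXiv:0905.4438.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press (1987).
\bibitem{Dar} D. A. Darling. The influence of the maximum term in the addition of independent random variables. \emph{Trans. Amer. Math. Soc.} {\bf 73} (1952), 95--107.
\bibitem{DMM} S. Dereich, C. M\"onch and P. M\"orters. Distances in scale free networks at criticality. \emph{Electron. J. Probab.} {\bf 22} (2017); arXiv:1604.00779.
\bibitem{EHHZ} H. van den Esker, R. van der Hofstad, G. Hooghiemstra and D. Znamenski. Distances in random graphs with infinite mean degrees. \emph{Extremes} {\bf 8} (2005), 111--141.
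\bibitem{HHV} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem. Distances in random graphs with finite variance degrees. \emph{Random Structures Algorithms} {\bf 27} (2005), 76--123.
\bibitem{HHZ04} R. van der Hofstad, G. Hooghiemstra and D. Znamenski. Distances in random graphs with infinite mean degrees. arXiv:math/0407091 (2004).
\bibitem{HHZ07} R. van der Hofstad, G. Hooghiemstra and D. Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron. J. Probab.} {\bf 12} (2007), 703--766.
\bibitem{HK} R. van der Hofstad and J. Komj\'athy. When is a scale-free graph ultra-small? \emph{J. Stat. Phys.} {\bf 169} (2017), 223--264.
\bibitem{New} M. E. J. Newman. The structure and function of complex networks. \emph{SIAM Rev.} {\bf 45} (2003), 167--256.
\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} {\bf 25} (1997), 855--900.
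\bibitem{RN} H. Reittu and I. Norros. On the power-law random graph model of massive data networks. \emph{Performance Evaluation} {\bf 55} (2004), 3--23.
\end{thebibliography}
\end{document}
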